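\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\pref}[1]{{\upshape(\ref{#1})}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rad}{\mathfrak{r}}
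\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Flat descent of regularity modulo nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\to B$ be a flat local homomorphism with $A$ excellent. We show that in
characteristic zero, $A_\red$ is regular whenever $B_\red$ is regular. If the
residue field of $A$ is perfect of characteristic $p$ and $B_\red$ is
unramified, the same holds when the multiplicity of the generic fiber is prime
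to $p$. There are counterexamples for every other multiplicity. In equal
characteristic we also treat modules of finite flat dimension.
\end{abstract}

\maketitle

\setcounter{secnumdepth}{0}
\section{Introduction}

If $A\to B$ is a flat local homomorphism and $B$ is regular, then $A$ is
regular~\cite[Thm.~23.7]{Mat}. The usual proof compares free resolutions of the
residue fields. It says nothing when only the \emph{reduction} $B_\red$ is
regular, since it is not known beforehand that $A_\red\to B_\red$ is flat. This
leads to the following question.

\begin{quote}
Let $A\to B$ be a flat local homomorphism such that $B_\red$ is regular. Is
$A_\red$ regular?
\end{quote}

\noindent
An equivalent form starts from a prime $\p$ of $A$ and asks whether regularity
descends along $A/\p\to B/\sqrt{\p B}$. Geometrically, we ask whether a smooth
variety can be thickened so as to become flat over a singular variety.

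Descent along such composites is the subject of a recent paper by
Asgharzadeh~\cite{Asg}, which contains an example in characteristic two and
partial results for finite flat homomorphisms of invertible rank. As far as we
know, the question has remained open in characteristic zero, even when $B$ is
finite and free over $A$. We answer it as follows.

\begin{introthm}\label{T:A}
Let $A\to B$ be a flat local homomorphism of local $\Q$-algebras with $A$
excellent. If $B_\red$ is regular, then $A_\red$ is regular and
$A_\red\to B_\red$ is flat.
\end{introthm}

In residue characteristic $p$ the answer depends on one integer. Let $\mu$ be
the \emph{multiplicity} of the generic fiber of $\Spec(B)\to\Spec(A)$, that is,
the length of its local ring at its generic point. Recall that a regular local
ring $C$ of residue characteristic $p$ is \emph{unramified} if $C/pC$ is
regular. This includes the case $p=0$ in $C$.

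\begin{introthm}\label{T:B}
Let $A\to B$ be a flat local homomorphism, where $A$ is excellent with perfect
residue field of characteristic $p>0$. Assume that $B_\red$ is regular and
unramified. If $p\nmid\mu$, then $A_\red$ is regular and $A_\red\to B_\red$ is
flat. For every multiple $\mu$ of $p$ there are counterexamples, both in equal
and in mixed characteristic.
\end{introthm}

In particular, $p$ is allowed to divide the degree of $A_\red\to B_\red$, and
it is allowed to be smaller than the dimension. Without excellence we still
prove that $(\widehat{A})_\red$ is regular, but $A_\red$ itself can be
singular. We do not treat imperfect residue fields, nor the ramified case in
mixed characteristic.

The proof has three parts.

\subsection{Jacobian traces}
Suppose that $A$ is a complete domain over $\Q$, that $B$ is finite and free
over $A$, and that $C=B_\red$ is regular. The trace of $B$ kills nilpotents and
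thus makes $A$ a direct summand of $C$. This is not enough, as every quotient
singularity is a direct summand of a regular ring. In~\S\ref{S:trace} we
therefore use a trace that also involves the first derivatives of commuting
matrices. It is additive in exact sequences, so the trace attached to $B$ is
$\mu$ times the trace attached to $C$. The latter defines a perfect pairing
because $C$ is regular.

\subsection{The order estimate}
In~\S\ref{S:estimate} we choose a Noether normalization $P\subseteq A$ given by
a reduction of the maximal ideal. We show that the Jacobian trace of a
\emph{free} $A$-module increases the order of vanishing. Freeness enters only
through the fact that the matrices involved have their entries in $A$.

\subsection{Descent}
In~\S\ref{S:descent} we combine the pairing with the estimate and find that
$A=P$. The argument applies to modules of finite flat dimension, see
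Theorem~\pref{T:general}. The unramified case is then deduced by reduction
modulo $p$. Geometric consequences and counterexamples are collected
in~\S\ref{S:further}.

\subsection{Relation with earlier work}
The expression that we call the Jacobian trace is due to Lipman, who used it to
compute residue symbols through Hochschild homology~\cite{Lip}. Traces of
differential forms for finite flat families are also central in the work of
Ang\'eniol~\cite{Ang}. The duality in Proposition~\pref{P:duality} is a form of
the residue duality for complete intersections, cf.~\cite{SS,Lip}. Thus we
claim no novelty for the contents of~\S\ref{S:trace}. We include proofs since
we need them in every characteristic. Comparisons between K\"ahler forms and the
canonical module, and their use in detecting singularities, go back at least to
Kunz and Waldi~\cite{KW} and Kersken and Storch~\cite{KS}. Our contribution is
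the estimate of~\S\ref{S:estimate} and its application to descent.

\subsection{Notation and conventions}
Rings are commutative, except for rings of matrices and exterior algebras.
Local rings are noetherian. We write $\m_R$ for the maximal ideal of a local
ring $R$, $\widehat{R}$ for its completion and $\ell_R$ for the length of
an $R$-module.

\setcounter{secnumdepth}{3}
\tableofcontents

\section{Jacobian traces}\label{S:trace}

We define the Jacobian trace and prove its additivity in~\S\ref{SS:def}.
In~\S\ref{SS:duality} we study it for a power series ring.

\subsection{Definition and additivity}\label{SS:def}
Let $F$ be a ring with derivations $\partial_1,\dots,\partial_n\colon F\to F$.
We apply them to matrices entry by entry. Let $E$ be an $F$-algebra and let $V$
be an $E$-module which is finite and free over $F$. A basis of $V$ gives a
homomorphism $\rho\colon E\to M_r(F)$.

\begin{definition}\label{D:trace}
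The \emph{Jacobian trace} of $c\in E$ with respect to a sequence
$y=(y_1,\dots,y_n)$ in $E$ is
$$J_V(c;y)=\sum_{\tau\in\SG_n}\sgn(\tau)\,
\tr\bigl(\rho(c)\cdot\partial_1\rho(y_{\tau(1)})\cdots
\partial_n\rho(y_{\tau(n)})\bigr)\in F.$$
\end{definition}

If $V=E=F$, this is $c$ times the Jacobian determinant of $y$. In general it is
$F$-linear in $c$, and it depends only on the endomorphisms of $V$ defined by
$c$ and the $y_l$.

\begin{lemma}\label{L:inner}
Let $D_1,\dots,D_n\colon E\to M_r(F)$ be maps satisfying the Leibniz rule
$D_j(ab)=\rho(a)D_j(b)+D_j(a)\rho(b)$. Assume that $D_i=[\rho(\cdot),\Gamma]$
for some index $i$ and some matrix $\Gamma$. Then
$$\sum_{\tau\in\SG_n}\sgn(\tau)\,
\tr\bigl(\rho(c)D_1(y_{\tau(1)})\cdots D_n(y_{\tau(n)})\bigr)=0.$$
\end{lemma}
\begin{proof}
Let $\Lambda$ be the exterior algebra over $F$ on $\theta_1,\dots,\theta_n$. In
$M_r(\Lambda)$ put
$$Y=\sum_l\rho(y_l)\theta_l,\qquad Z_j=\sum_l D_j(y_l)\theta_l.$$
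The sum in the lemma is the coefficient of $\theta_1\cdots\theta_n$ in
$\tr(\rho(c)Z_1\cdots Z_n)$. Since $y_ly_m=y_my_l$, the Leibniz rule shows that
$[\rho(y_l),D_j(y_m)]$ is symmetric in $l$ and $m$. Hence
$$YZ_j+Z_jY=\sum_{l,m}[\rho(y_l),D_j(y_m)]\,\theta_l\theta_m=0.$$
Moreover $Y$ commutes with $\rho(c)$, and $Z_i=Y\Gamma-\Gamma Y$. For
$S=\rho(c)Z_1\cdots Z_{i-1}\Gamma Z_{i+1}\cdots Z_n$ we obtain
$$YS-(-1)^{n-1}SY=(-1)^{i-1}\rho(c)Z_1\cdots Z_n.$$
The entries of $Y$ have degree $1$ and those of $S$ have degree $n-1$, so the
left-hand side has trace zero.
\end{proof}

\begin{proposition}\label{P:additive}
The Jacobian trace has the following properties.
\begin{enumerate}
\item It does not depend on the basis of $V$.
\item If $0\to V'\to V\to V''\to 0$ is an exact sequence of $E$-modules that
are finite and free over $F$, then $J_V=J_{V'}+J_{V''}$.
\item It commutes with every base change $F\to F'$ along which the derivations
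are extended.
\end{enumerate}
\end{proposition}
\begin{proof}
Another basis gives $\rho'=g^{-1}\rho g$ for an invertible matrix $g$, and
$$g\,\partial_j\rho'(b)\,g^{-1}=\partial_j\rho(b)+[\rho(b),\Gamma_j],
\qquad \Gamma_j=(\partial_jg)g^{-1}.$$
Insert this in the definition and expand. By Lemma~\pref{L:inner}, only the
term without commutators survives. This proves (i). For (ii), extend a basis of
$V'$ to a basis of $V$. The matrices $\rho(b)$ and $\partial_j\rho(b)$ are then
block triangular, and their diagonal blocks are the corresponding matrices for
$V'$ and $V''$. Property (iii) is clear.
\end{proof}

\begin{corollary}\label{C:devissage}
Let $F$ be a field, let $E$ be a finite local $F$-algebra with residue field
$L$, and let $V$ be a finite $E$-module. Then
$J_V(c;y)=\ell_E(V)\cdot J_L(c;y)$.
\end{corollary}
\begin{proof}
Apply (ii) to a composition series of $V$.
\end{proof}

\subsection{Duality for regular rings}\label{SS:duality}
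Let $k$ be a field, let $C=k[[y_1,\dots,y_n]]$ and let $x_1,\dots,x_n$ be a
system of parameters of $C$. Then $C$ is finite and free over
$P=k[[x_1,\dots,x_n]]$. We equip $P$ with the derivations
$\partial_i=\partial/\partial x_i$ and write $\n=\m_P$.

\begin{proposition}\label{P:duality}
Let $\lambda\colon C\to P$ be given by $\lambda(c)=J_C(c;y_1,\dots,y_n)$. Then
the $P$-bilinear form $(a,c)\mapsto\lambda(ac)$ is perfect. In particular, if
$\lambda(aC)\subseteq\n^j$, then $a\in\n^jC$.
\end{proposition}
\begin{proof}
Let $\overline{C}=C/\n C$ and let $\overline{\lambda}\colon\overline{C}\to k$
be the reduction of $\lambda$. By Nakayama's lemma it suffices to show that the
induced form on $\overline{C}$ is non-degenerate. Its radical is an ideal, and
the socle of the complete intersection $\overline{C}$ is spanned by one element
$s$. So we must show that $\overline{\lambda}(s)\neq 0$.

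Let $\epsilon\colon\overline{C}\to k$ be the augmentation and let
$\iota\colon k\to\overline{C}$ send $1$ to $s$. Multiplication by $s$ is
$\iota\epsilon$. Fix a $P$-basis of $C$ and let
$\delta_i(c)\in\End_k(\overline{C})$ be the reduction of $\partial_i\rho(c)$
modulo $\n$. Then
\begin{equation}\label{E:socle}
\overline{\lambda}(s)=\sum_{\tau\in\SG_n}\sgn(\tau)\,
\phi(y_{\tau(1)},\dots,y_{\tau(n)}),
\end{equation}
where
$\phi(c_1,\dots,c_n)=\epsilon\,\delta_1(c_1)\cdots\delta_n(c_n)\,\iota
\in\End_k(k)=k$.

We interpret $\phi$ by means of the bar resolution over $k$. It computes
$\Ext^q_C(N,N')$ from the $k$-multilinear maps $C^q\to\Hom_k(N,N')$, and
composition of such maps gives the Yoneda product up to sign. The map
$\delta_i$ is a $1$-cocycle. Up to sign, its class $\xi_i$ is that of the
extension
$$0\longrightarrow\overline{C}\xrightarrow{\;x_i\;}
C/(x_1,\dots,x_i^2,\dots,x_n)\longrightarrow\overline{C}\longrightarrow 0,$$
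since $c$ acts on the middle term by
$\rho(c)|_{x=0}+x_i\,\partial_i\rho(c)|_{x=0}$. Hence $\phi$ is a cocycle with
class $\pm\epsilon_*\iota^*(\xi_1\cdots\xi_n)\in\Ext^n_C(k,k)$.

This class is non-zero. Indeed, on the Koszul resolution of $\overline{C}$
given by the $x_i$, the class $\xi_i$ is represented up to sign by contraction
with the $i$th dual basis vector. So $\xi_1\cdots\xi_n$ is the image of a
generator $\xi$ of the $C$-module $\Ext^n_C(\overline{C},C)\cong\overline{C}$.
The class of $\phi$ is therefore, up to sign, the image of $\xi$ under
$$\Ext^n_C(\overline{C},C)\xrightarrow{\;\iota^*\;}\Ext^n_C(k,C)
\longrightarrow\Ext^n_C(k,k)\cong k.$$
Both maps are surjective because $\Ext^{n+1}_C$ vanishes.

Finally, let $K(y)$ be the Koszul resolution of $k$ given by the $y_l$, with
basis $e_1,\dots,e_n$ in degree one. The formula
$$e_{l_1}\wedge\dots\wedge e_{l_q}\longmapsto
\sum_{\tau\in\SG_q}\sgn(\tau)\,
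1\otimes y_{l_{\tau(1)}}\otimes\dots\otimes y_{l_{\tau(q)}}$$
defines a chain map from $K(y)$ to the bar resolution of $k$, lifting the
identity of $k$. It identifies $\Ext^n_C(k,k)$ with $\Hom_C(K_n(y),k)=k$ and
sends the class of $\phi$ to the right-hand side of~\eqref{E:socle}. Thus
$\overline{\lambda}(s)\neq 0$.
\end{proof}

\section{The order of a Jacobian trace}\label{S:estimate}

In this section we bound the Jacobian trace of a free module over a possibly
singular domain. The bound comes from a choice of basis in which all the
relevant derivatives are integral and block triangular.

\subsection{The order valuation}

\begin{notation}\label{N:setup}
Let $k$ be an infinite field and let $R$ be a complete local domain of
dimension $n\geq 1$ with coefficient field $k$. By~\cite[Thm.~14.14]{Mat} there
is a system of parameters $x_1,\dots,x_n$ which generates a reduction of
$\m_R$. That is, every $a\in\m_R$ satisfies an equation
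\begin{equation}\label{E:reduction}
a^s+b_1a^{s-1}+\dots+b_s=0,\qquad b_i\in(x_1,\dots,x_n)^iR.
\end{equation}
The ring $R$ is finite over $P=k[[x_1,\dots,x_n]]$. Let $\n=\m_P$, let
$F=\Frac(P)$ and let $K=\Frac(R)=R\otimes_PF$. The derivations
$\partial_i=\partial/\partial x_i$ extend to $F$.

Let $v$ be the discrete valuation of $F$ given by the order of power series,
and let $\sO$ be its valuation ring. Then $x_1$ is a uniformizer of $\sO$, and
$P\cap x_1^j\sO=\n^j$ for all $j\geq 0$. We have $v(\partial_if)\geq v(f)-1$
for all $f\in F$.
\end{notation}

\begin{definition}
An element $b$ of a finite extension $L$ of $F$ is \emph{small} if it lies in
the Jacobson radical of the integral closure of $\sO$ in $L$.
\end{definition}

By the lying-over theorem, this does not depend on the choice of $L\ni b$.
For the same reason, a small element lies in the Jacobson radical of every
finite $\sO$-subalgebra of $L$ containing it.

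\begin{lemma}\label{L:small}
Let $C\supseteq R$ be a local domain which is finite over $R$. If
$a\in\n^j\m_C$, then $a/x_1^j$ is small.
\end{lemma}
\begin{proof}
The integral closure $\widetilde{\sO}$ of $\sO$ in $\Frac(C)$ contains $C$.
Each of its maximal ideals contracts to $\n$ in $P$, and hence to $\m_C$ in
$C$. So $\m_C$ lies in the Jacobson radical of $\widetilde{\sO}$. It remains to
note that $x_1^{-j}\n^j\subseteq\sO$.
\end{proof}

\subsection{The estimate}

\begin{proposition}\label{P:estimate}
Keep Notation~\pref{N:setup}. Let $E$ be an $R$-algebra and let $N$ be an
$E$-module which is finite and free over $R$. Regard $V=N\otimes_RK$ as a
module over the $F$-algebra $E\otimes_RK$. If $b\in K$ is small, then
$$v\bigl(J_V(bc;y_1,\dots,y_n)\bigr)\geq 1
\qquad\text{for all } c,y_1,\dots,y_n\in E.$$
\end{proposition}
\begin{proof}
Let $D\subseteq K$ be the $\sO$-algebra generated by $b$ and the elements
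$a/x_1$ with $a\in\m_R$. It contains $R=k+\m_R$, and hence the finite
$\sO$-algebra $\sO R$. Dividing~\eqref{E:reduction} by $x_1^s$ shows that each
$a/x_1$ is integral over $\sO R$. Since $\m_R$ is finitely generated, $D$ is
finite over $\sO$. It is thus free over $\sO$, say of rank $e$, and
$D\otimes_\sO F=K$. The element $b$ lies in the Jacobson radical $\rad$ of $D$.

The powers of $\rad$ define a finite filtration of the vector space $D/x_1D$
over $\sO/x_1\sO$, ending in zero. Choose a basis adapted to this filtration
and lift it to an $\sO$-basis of $D$. Let $\sigma\colon K\to M_e(F)$ be the
regular representation in this basis. Let $\sH\subseteq M_e(\sO)$ be the ring
of matrices whose reduction modulo $x_1$ preserves the filtration. Let
$\sN\subseteq\sH$ be the two-sided ideal of those whose reduction maps each
step into the next. Then
$$\sigma(D)\subseteq\sH,\qquad \sigma(b)\in\sN,\qquad
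\tr(\sN)\subseteq x_1\sO.$$

The ring $\sH$ is defined by requiring certain entries to lie in $x_1\sO$ and
the others to lie in $\sO$. The operator $x_1\partial_i$ preserves both $\sO$
and $x_1\sO$, so it preserves $\sH$. Any $a\in R$ can be written as
$a=\alpha+x_1d$ with $\alpha\in k$ and $d\in D$. As $\partial_i\alpha=0$, we
get
\begin{equation}\label{E:derivative}
\partial_i\sigma(a)=(\partial_ix_1)\,\sigma(d)+x_1\partial_i\sigma(d)\in\sH.
\end{equation}

Now choose an $R$-basis of $N$, with $r$ elements. Together with the basis of
$D$ it gives an $F$-basis of $V$, which we may use by
Proposition~\pref{P:additive}. For $y\in E$, the matrix $\rho(y)$ consists of
$r\times r$ blocks belonging to $\sigma(R)$. By~\eqref{E:derivative}, all the
matrices $\partial_i\rho(y_l)$ lie in $M_r(\sH)$. On the other hand
$\rho(bc)\in M_r(\sN)$. Every product in Definition~\pref{D:trace} therefore
lies in $M_r(\sN)$, and its trace lies in $x_1\sO$.
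\end{proof}

\section{Descent of regularity}\label{S:descent}

We first treat finite homomorphisms of complete rings in~\S\ref{SS:finite}.
The general case in equal characteristic is reduced to this one
in~\S\ref{SS:general}, and mixed characteristic is handled
in~\S\ref{SS:mixed}.

\subsection{Multiplicities}

\begin{definition}\label{D:mult}
Let $A\to B$ be a homomorphism of local rings such that the nilradical $\PP$ of
$B$ is prime, and let $\p$ be the inverse image of $\PP$ in $A$. For a finite
$B$-module $M$ we put
$$\mu(M/A)=\ell_{B_\PP}(M_\PP/\p M_\PP).$$
\end{definition}

For flat $A\to B$, the integer $\mu(B/A)$ is the multiplicity $\mu$ of the
introduction.

\begin{lemma}\label{L:mult}
Let $A$, $B$ and $M$ be as in Definition~\pref{D:mult}.
\begin{enumerate}
\item If $B\to B'$ is flat and local and $B'/\PP B'$ is a domain, then
$\mu(M\otimes_BB'/A)=\mu(M/A)$.
\item Assume that $A\to B$ factors through a local ring $A'$, that the inverse
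image $\p'$ of $\PP$ in $A'$ is a minimal prime, and that $M_\PP$ is flat over
$A'_{\p'}$. Then $\mu(M/A')$ divides $\mu(M/A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The nilradical of $B'$ is $\PP'=\PP B'$. The flat homomorphism
$B_\PP\to B'_{\PP'}$ has a field as closed fiber, so it preserves lengths.

(ii) The module $M_\PP/\p M_\PP$ is flat over the artinian local ring
$T=A'_{\p'}/\p A'_{\p'}$. A composition series of $T$ thus induces a filtration
of this module with $\ell_T(T)$ steps, each isomorphic to $M_\PP/\p'M_\PP$.
\end{proof}

\subsection{The finite case}\label{SS:finite}

\begin{theorem}\label{T:finite}
Let $k$ be an infinite field. Let $A\to B$ be a finite homomorphism of complete
local $k$-algebras with residue field $k$, such that $\dim A=\dim B$. Let $M$
be a finite $B$-module with support $\Spec(B)$ and of finite projective
dimension over $A$. If $B_\red$ is regular and $\mu(M/A)$ is invertible in $k$,
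then $A_\red$ is regular.
\end{theorem}
\begin{proof}
Let $n=\dim A$, which we may assume to be positive. Write
$C=B_\red=k[[y_1,\dots,y_n]]$, $\p=\ker(A\to C)$ and $\mu=\mu(M/A)$.

\textbf{I)} \emph{The prime $\p$ is the nilradical of $A$.}
As $C$ is finite over $A/\p$ and has dimension $n$, the prime $\p$ is minimal.
Choose a surjection onto $B$ from an $A$-algebra $B_0$ which is finite and
free over $A$. For instance, take the quotient of a polynomial ring by one
monic polynomial in each variable. Resolving $M$ by free $B_0$-modules and
truncating, we obtain an exact sequence of $B_0$-modules
\begin{equation}\label{E:resolution}
0\to N_h\to\dots\to N_0\to M\to 0
\end{equation}
in which all $N_i$ are finite and free over $A$.

Let $\p_1$ be any minimal prime of $A$. The module $M_{\p_1}$ has finite
projective dimension over an artinian local ring and is thus free. Its rank is
$\sum_i(-1)^i\operatorname{rk}_A(N_i)$, which does not depend on $\p_1$ and is
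positive since $M_\p\neq 0$. So $\p_1$ lies in the support of the $A$-module
$M$, which is $V(\p)$. Hence $\p_1=\p$.

\textbf{II)} \emph{Comparison of Jacobian traces.}
Let $R=A/\p=A_\red\subseteq C$ and use Notation~\pref{N:setup}. The $x_i$ form
a system of parameters of $C$, so Proposition~\pref{P:duality} provides a
functional $\lambda\colon C\to P$. Put $L=\Frac(C)=C\otimes_PF$.

As $M_\p$ is free over $A_\p$, the sequence~\eqref{E:resolution} remains exact
after tensoring with the residue field $K$ of $A_\p$. The $K$-algebra
$B\otimes_AK$ is finite and local with residue field $L$, and $M\otimes_AK$ has
length $\mu$ over it. Choose lifts $\tilde{y}_l\in B_0$ of the $y_l$. Let
$a\in R$, and let $c\in C$ have the lift $\tilde{c}\in B_0$.
Proposition~\pref{P:additive} and Corollary~\pref{C:devissage} give
\begin{equation}\label{E:comparison}
\mu\,\lambda(ac)=J_{M\otimes_AK}(a\tilde{c};\tilde{y})
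=\sum_{i=0}^h(-1)^iJ_{N_i\otimes_AK}(a\tilde{c};\tilde{y}).
\end{equation}

\textbf{III)} \emph{For all $j\geq 0$ we have
$R\cap\n^j\m_C\subseteq\n^{j+1}C$.}
Let $a\in R\cap\n^j\m_C$. By Lemma~\pref{L:small}, we have $a=x_1^jb$ with
$b\in K$ small. Apply Proposition~\pref{P:estimate} to the free $R$-modules
$N_i/\p N_i$ and the $R$-algebra $B_0/\p B_0$. Since the Jacobian trace is
$F$-linear in its first argument, each term on the right
of~\eqref{E:comparison} has valuation at least $j+1$. As $\mu$ is invertible in
$k$, it follows that
$$\lambda(ac)\in P\cap x_1^{j+1}\sO=\n^{j+1}\qquad\text{for all }c\in C.$$
Proposition~\pref{P:duality} now shows that $a\in\n^{j+1}C$.

\textbf{IV)} \emph{Conclusion.}
We show by induction on $j$ that $R\subseteq P+\n^jC$. This is trivial for
$j=0$. As $C=k+\m_C$, we have $P+\n^jC=P+\n^j\m_C$. By the induction
hypothesis, any $a\in R$ is therefore a sum $f+a'$ with $f\in P$ and
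$a'\in\n^j\m_C$. Since $a'=a-f$ lies in $R$, step III gives
$a'\in\n^{j+1}C$. This completes the induction.

Krull's intersection theorem for the finite $P$-module $C/P$ now shows that
$R=P$. Thus $A_\red$ is a power series ring.
\end{proof}

\subsection{Equal characteristic}\label{SS:general}

\begin{theorem}\label{T:general}
Let $A\to B$ be a local homomorphism of local rings. Assume that $A$ contains a
field and that its residue field $k$ is perfect. Let $M$ be a finite $B$-module
with support $\Spec(B)$. Assume that
\begin{enumerate}
\item $M$ has finite flat dimension over $A$, and
$\dim B=\dim A+\dim B/\m_AB$;
\item $B_\red$ is regular;
\item $\mu(M/A)$ is invertible in $k$.
\end{enumerate}
Then $(\widehat{A})_\red$ is regular. If $A$ is excellent, or more generally if
the completion of $A_\red$ is reduced, then $A_\red$ is regular and
$A_\red\to B_\red$ is flat.
\end{theorem}

Condition (i) holds when $M$ is flat over $A$, by the dimension formula for
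flat modules~\cite[Thm.~A.11]{BH}. Condition (iii) is automatic in
characteristic zero.

\begin{proof}
Of the finiteness of the flat dimension, we only use that $\Tor^A_i(k,M)=0$ for
large $i$. This is preserved by flat base change on $B$.

\textbf{I)} \emph{Reduction to a complete ring $B$ with artinian closed fiber.}
Choose a prime $\QQ\supseteq\m_AB$ with $\dim B/\QQ=\dim B/\m_AB$. As $B_\red$
is regular, we have $\dim B_\QQ=\dim B-\dim B/\QQ=\dim A$. Replace $B$ and $M$
by their localizations at $\QQ$. This does not change $\mu(M/A)$, and now
$B/\m_AB$ is artinian and $\dim B=\dim A$.

Next, base change to the completion of $B[t]_{\m_BB[t]}$. This is a flat local
extension of $B$ whose closed fiber is a field. It therefore preserves the
dimension and the regularity of the reduction. By Lemma~\pref{L:mult} it also
preserves $\mu(M/A)$. We can thus assume in addition that $B$ is complete and
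that its residue field $k'$ is infinite.

\textbf{II)} \emph{Reduction to the finite case.}
Write $\widehat{A}=k[[z_1,\dots,z_s]]/I$. As $k$ is perfect, $k'$ is separable
over $k$. So $B$ has a coefficient field containing the image of
$k$~\cite[Thm.~28.3]{Mat}, and we identify it with $k'$. Then $A\to B$ factors
through
$$A'=k'[[z_1,\dots,z_s]]/Ik'[[z_1,\dots,z_s]].$$
The ring $A'$ is flat over $A$ with closed fiber $k'$, so $\dim A'=\dim B$.
Moreover $B$ is finite over $A'$, since both rings are complete and $B/\m_AB$
is finite over $k'$. We have $\Tor_i^{A'}(k',M)=\Tor_i^A(k,M)$, so $M$ has
finite projective dimension over $A'$.

The inverse image $\p'\subset A'$ of the nilradical $\PP$ of $B$ is a minimal
prime, for reasons of dimension. Hence $M_\PP=M_{\p'}$ is free over
$A'_{\p'}$. By Lemma~\pref{L:mult}, the integer $\mu(M/A')$ divides $\mu(M/A)$
and is thus invertible in $k'$. Theorem~\pref{T:finite} shows that $A'_\red$ is
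regular.

\textbf{III)} \emph{Descent from $A'$.}
Let $R=(\widehat{A})_\red$ and $R'=R\otimes_{\widehat{A}}A'$. As $\Spec(A')$ is
irreducible and surjects onto $\Spec(R)$, the ring $R$ is a domain. It is
finite over a power series ring $P=k[[x_1,\dots,x_n]]$, and
$R'=R\otimes_PP'$ where $P'=k'[[x_1,\dots,x_n]]$. Since $P'$ is flat over $P$,
$$R'\subseteq\Frac(R)\otimes_{\Frac(P)}\Frac(P').$$
The extension $\Frac(P')/\Frac(P)$ is separable. In characteristic $p$ this
holds because the $x_i$ form a $p$-basis of $\Frac(P)$ and remain
$p$-independent in $\Frac(P')$. Thus $R'$ is reduced, and so it equals the
regular ring $A'_\red$. As $R\to R'$ is flat and local, $R$ is regular.

If the completion of $A_\red$ is reduced, then it equals $R$, and $A_\red$ is
regular. For the original ring $B$, the homomorphism $A_\red\to B_\red$ is then
a local homomorphism of regular rings satisfying the dimension formula in (i).
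It is therefore flat~\cite[Thm.~23.1]{Mat}.
\end{proof}

Taking $M=B$ proves Theorem~\ref{T:A}.

\subsection{Mixed characteristic}\label{SS:mixed}

\begin{theorem}\label{T:mixed}
Let $A\to B$ be a flat local homomorphism, where the residue field $k$ of $A$
is perfect of characteristic $p>0$. Assume that $C=B_\red$ and $C/pC$ are
regular and that $p\nmid\mu(B/A)$. Then $(\widehat{A})_\red$ is regular. If the
completion of $A_\red$ is reduced, then $A_\red$ is regular and
$A_\red\to B_\red$ is flat.
\end{theorem}
\begin{proof}
The last assertion follows from the first as before. By Lemma~\pref{L:mult},
completing $A$ and $B$ replaces $\mu(B/A)$ by a divisor. Base change to
$A_\red$ does not alter it. As $\Spec(B)$ is irreducible and surjects onto
$\Spec(A)$, we can thus assume that $A$ is a complete domain. Then
$A\subseteq C$. If $p=0$ in $A$ we apply Theorem~\pref{T:general}, so assume
that $p\neq 0$. Put $\mu=\mu(B/A)$.

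\textbf{I)} \emph{The reduced special fiber is regular.}
The ideals $\QQ=\sqrt{pB}$ and $\q=\sqrt{pA}=\QQ\cap A$ are primes of height
one, and $C_\QQ$ is a discrete valuation ring with uniformizer $p$. Let $f$ be
the length of $A_\q/pA_\q$, and let $\mu_1$ be the multiplicity of the flat
homomorphism $A/pA\to B/pB$. We compute the length of $B_\QQ/pB_\QQ$ in two
ways. By flatness it is $f\mu_1$. As $p$ is a non-zero divisor in the
one-dimensional ring $B_\QQ$, it is also $\mu$ times the length of
$C_\QQ/pC_\QQ$, see~\cite[Lem.~A.2.7]{Ful}. Hence
$$\mu=f\mu_1.$$
In particular $p\nmid\mu_1$, and Theorem~\pref{T:general} shows that $A/\q$ is
regular.

\textbf{II)} \emph{We have $f=1$.}
The strict henselization of $B_\QQ$ has a discrete valuation ring as its
reduction, and it is faithfully flat over the strict henselization of $A_\q$.
The latter thus has a unique minimal prime. This means that $A_\q$ is
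geometrically unibranch~\cite[Prop.~18.8.15]{EGA}. So its normalization
$\widetilde{A}$ is a discrete valuation ring whose residue field is purely
inseparable over that of $A_\q$. Moreover $\widetilde{A}$ is finite over
$A_\q$, since $A$ is complete.

As $C_\QQ$ dominates $\widetilde{A}$, the element $p$ is a uniformizer of
$\widetilde{A}$. Therefore
$f=\ell_{A_\q}(\widetilde{A}/p\widetilde{A})$ is the degree of the residue
field extension. It is a power of $p$ dividing $\mu$, and so $f=1$.

\textbf{III)} \emph{Conclusion.}
Lift a regular system of parameters of $A/\q$ to $x_2,\dots,x_n\in A$, where
$n=\dim A$. With $W$ the ring of Witt vectors of $k$, we obtain a finite
injective homomorphism $P=W[[x_2,\dots,x_n]]\to A$ such that $P/pP=A/\q$. The
ring $A\otimes_PP_{(p)}=A_\q$ is free over the discrete valuation ring
$P_{(p)}$, of rank $f=1$. Hence $A$ is finite and birational over the normal
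domain $P$, and $A=P$.
\end{proof}

\section{Consequences and counterexamples}\label{S:further}

\subsection{Geometric consequences}

\begin{corollary}\label{C:geometric}
Let $g\colon X\to Y$ be a morphism of excellent $\Q$-schemes, or of complex
analytic spaces. Let $\mathcal{F}$ be a coherent sheaf on $X$ which is flat
over $Y$, and give its support $Z$ the reduced structure. If $Z$ is regular at
a point $z$, then $Y_\red$ is regular at $g(z)$ and $Z\to Y_\red$ is flat at
$z$.
\end{corollary}
\begin{proof}
Apply Theorem~\pref{T:general} to $A=\sO_{Y,g(z)}$,
$B=\sO_{X,z}/\operatorname{Ann}(\mathcal{F}_z)$ and $M=\mathcal{F}_z$. In the
analytic case, recall that the local rings are excellent.
\end{proof}

For example, let a finite group $G$ act on a smooth affine complex variety $Z$,
and let $z$ be a point above a singular point of $Z/G$. Then no thickening of
$Z$ over $Z/G$ is flat at $z$, whatever its multiplicity or embedding
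dimension.

\begin{corollary}\label{C:char-p}
Let $g\colon X\to Y$ be a flat morphism of irreducible schemes of finite type
over a perfect field of characteristic $p$. Assume that the multiplicity of the
generic fiber is prime to $p$. Then $g$ maps the smooth locus of $X_\red$ into
the smooth locus of $Y_\red$.
\end{corollary}
\begin{proof}
Closed points have perfect residue fields and map to closed points, so
Theorem~\pref{T:general} applies at the closed points of the smooth locus of
$X_\red$. Every point of this locus specializes to such a point, and the smooth
locus of $Y_\red$ is open.
\end{proof}

\subsection{Counterexamples}
The first two examples, together with Theorem~\pref{T:mixed}, complete the
proof of Theorem~\ref{T:B}.

\begin{examples}
In both cases $A$ is a complete singular domain, $B$ is finite and free over
$A$, the ring $B_\red$ is regular and unramified, and $\mu(B/A)=p$. Replacing
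$B$ with $B[\varepsilon]/(\varepsilon^j)$ gives the multiplicity $jp$.
\begin{enumerate}
\item Let $k$ be a perfect field of characteristic $p$ and consider
$$P=k[[u^p,w^p]]\subset A=k[[u^p,w^p,uw]]\subset C=k[[u,w]].$$
Then $A=P[z]/(z^p-u^pw^p)$ is a normal singular surface. The ring
$B=A\otimes_PC$ is free over $A$ and is isomorphic to
$C[z]/\bigl((z-uw)^p\bigr)$. Thus $B_\red=C$ and $\mu(B/A)=p$.

\item Let $C=\Z_p[[y]]$ and $A=\Z_p[[y^p]]+pC$. The rings $A$ and $C$ have the
same fraction field $K$, and $y\notin A$, so $A$ is not normal. The polynomial
$(Y-y)^p$ has its coefficients in $A$. The free $A$-algebra
$B=A[Y]/\bigl((Y-y)^p\bigr)$ surjects onto $C$ by $Y\mapsto y$ and embeds in
$K[Y]/\bigl((Y-y)^p\bigr)$. Thus $B_\red=C$ and $\mu(B/A)=p$.
\end{enumerate}
\end{examples}

The last two examples show that the hypotheses on the completion and on the
dimension cannot be dropped, even in characteristic zero.

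\begin{example}
By a theorem of Lech~\cite{Lec}, every complete local $\Q$-algebra of positive
depth is the completion of a local domain. Let $A$ be a domain with completion
$B=\Q[[t]][\varepsilon]/(\varepsilon^2)$. Then $A\to B$ is flat and $B_\red$ is
regular, but $A=A_\red$ is not regular.
\end{example}

\begin{example}
Let $A$ be a singular Cohen--Macaulay complete local domain over $\Q$, and let
$B$ be its quotient by a system of parameters. Then $B$ has finite projective
dimension over $A$ and $B_\red$ is a field. Only the dimension formula fails
among the hypotheses of Theorem~\pref{T:general}.
\end{example}

\end{document}
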